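# Zoll 2-spheres and the ham sandwich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem claimed by Lusternik and proved by Mazzucchelli and Suhr: if all simple closed geodesics of a Riemannian 2-sphere have the same length, then every geodesic is simple and closed. We apply the Borsuk–Ulam theorem to the curve shortening flows of round circles. The proof uses no min-max values, no deformation lemma and no topology of spaces of curves.

## 1. Introduction

Let $g$ be a smooth Riemannian metric on $S^2$. Lengths, areas and curvatures refer to $g$.

**Theorem 1.** *If every simple closed geodesic of $(S^2,g)$ has length $\ell$, then every geodesic is simple and closed, of length $\ell$.*

**Previous work.** Lusternik claimed this in [L, p. 82]. For curvature in $[1/4,1]$ it follows from work of Ballmann, Thorbergsson and Ziller [BTZ]. Mazzucchelli and Suhr [MS] proved it in general. De Philippis, Marini, Mazzucchelli and Suhr [DMMS] extended it to reversible Finsler metrics, again by Lusternik–Schnirelmann theory. Analogues for Almgren–Pitts widths are due to Ambrozio, Marques and Neves [AMN] and to Martins [M].

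The simplest proof I know of is that of [MS]. Besides Grayson's long-time existence theorem for curve shortening, it needs:

- three subordinate homology classes of the space of unparametrized embedded circles, and their min-max values;
- a uniform deformation lemma [Gr, Lemma 8.1], and the Lusternik–Schnirelmann theorem on coinciding min-max values;
- a Gysin sequence computation relating a cup square to the top cohomology class of the projectivized tangent bundle.

**What is new.** The proof below removes all three items. Its only algebraic topology is the fact that an odd continuous map $S^3\to\mathbb R^3$ has a zero [B]. This yields a single flow line that bisects three prescribed sets at three prescribed times (Lemma 1).

We make the flow line bisect two small discs at time $n$, and the whole sphere at time $2n$. It must pass close to a simple closed geodesic both before and after time $n$. These geodesics have the same length, so the curve is almost stationary near time $n$. In the limit we obtain a simple closed geodesic meeting both discs.

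The proof occupies Sections 2 and 3. Section 4 recovers the other results of [MS] and the theorem of the three geodesics. The one statement that we quote from Grayson is reproved in the appendix, so Theorem 1 depends only on Borsuk–Ulam and the standard local theory of the flow.

**Borrowed ideas.** Lemma 1 is modelled on the ham sandwich theorem [ST]. Bisecting small balls is a device of Gromov and Guth in the study of widths; see [Gu]. Constraining a flow line at widely separated times is familiar from cup-length estimates in Floer theory [H]. The final passage from two points to a tangent direction also appears in [M, Section 6]. The appendix adapts the planar argument of Andrews and Bryan [AB].

## 2. The flow

Curve shortening is the equation $\partial_t\gamma_t=k\nu$, where $k\nu$ is the curvature vector. We use two facts about it.

**(F) Local theory** ([A], [Ga]; see also [DMMS, Theorem 2.1]). A smooth immersed closed curve has a unique maximal smooth flow $\gamma_t$, $0\le t<T$, which commutes with reparametrization. For $t<T$, nearby initial curves also flow up to time $t$, and $\gamma_t$ depends continuously on $\gamma_0$ in the $C^\infty$ topology. If $T<\infty$, the curvature is unbounded on $[0,T)$.

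**(G) Long-time existence** ([Gr], or the appendix). If $\gamma_0$ is simple, so is every $\gamma_t$. If moreover $T<\infty$, the length $L(\gamma_t)$ tends to $0$ as $t\to T$.

The first variation formula gives
$$\frac{d}{dt}L(\gamma_t)=-\int_{\gamma_t}k^2\,ds. \tag{1}$$

A *sign function* of a simple closed curve is a function $u$ equal to $1$ on one side of the curve and to $-1$ on the other. The curve *bisects* a set $B$ if $\int_Bu=0$. We write $\|\cdot\|$ for the norm of $L^1(S^2)$.

The flow carries a sign function $u_0$ of $\gamma_0$ to a sign function $u_t$ of $\gamma_t$. In $L^1$, it depends continuously on $t$ and on the initial data. The sign at a point changes only if the curve passes over that point. Hence, by Cauchy–Schwarz and (1),
$$\|u_t-u_0\|\le 2\int_0^t\!\!\int_{\gamma_\tau}|k|\,ds\,d\tau\le 2\sqrt{t\,L(\gamma_0)\,\big(L(\gamma_0)-L(\gamma_t)\big)}. \tag{2}$$

For $0<\varepsilon<\operatorname{area}(S^2)$, let $V_\varepsilon^\pm\subset L^1$ be the open balls of radius $\varepsilon$ about the constants $\pm1$. They are disjoint. A short curve lies in a small disc, and its sign functions are constant outside that disc. Thus there is $\delta(\varepsilon)>0$ such that
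$$L(\gamma)<\delta(\varepsilon)\quad\Longrightarrow\quad u\in V_\varepsilon^+\cup V_\varepsilon^-. \tag{3}$$
In particular, the lengths of curves bisecting $S^2$ have a lower bound $\delta_0>0$.

A *round circle* is a circle cut from the unit sphere $S^2\subset\mathbb R^3$ by a plane. The $g$-lengths of round circles have an upper bound $C_0$.

## 3. Proof of Theorem 1

The three lemmas hold for every metric $g$.

**Lemma 1.** *Let $B_1,B_2,B_3\subset S^2$ be closed sets of positive area, and let $t_1,t_2,t_3\ge0$. There is a round circle whose flow exists at time $t_i$ and bisects $B_i$ at that time, for $i=1,2,3$.*

*Proof.* For $a=(a_0,a_1,a_2,a_3)\in S^3$, put
$$u^a_0(x)=\operatorname{sign}(a_0+a_1x_1+a_2x_2+a_3x_3).$$
This is either almost everywhere constant or a sign function of a round circle. In the first case, put $T_a=0$ and $u^a_t=u^a_0$ for all $t$. In the second case, the flow of the circle defines $u_t^a$ up to its maximal time $T_a$. If $T_a<\infty$, then (G), (3) and continuity in $t$ show that $u^a_t$ tends to one of the constants $\pm1$. Let $u^a_t$ be that constant for $t\ge T_a$.

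In all cases $t\mapsto u^a_t$ is continuous on $[0,\infty)$, and $u^{-a}_t=-u^a_t$. Let $L^a_t$ be the length of the curve at time $t$, with $L^a_t=0$ for $t\ge T_a$.

We claim that $b\mapsto u^b_t\in L^1$ is continuous at every $a$. If $t=0$ or $t<T_a$, then both $u_t^b$ and $L_t^b$ are continuous at $b=a$, by inspection or by (F). Otherwise, fix a small $\varepsilon$. Choose $s\le t$, with $s=0$ or $s<T_a$, such that $L^a_s<\delta(\varepsilon)$. For $b$ near $a$ we have $L^b_s<\delta(\varepsilon)$, and $u^b_s$ lies in the same ball $V^\pm_\varepsilon$ as $u^a_s$. Length does not increase, so by (3) neither path can leave this ball after time $s$. Thus $\|u^b_t-u^a_t\|<2\varepsilon$, proving the claim.

By Borsuk–Ulam, the odd continuous map
$$S^3\to\mathbb R^3,\qquad a\mapsto\Big(\int_{B_1}u^a_{t_1},\ \int_{B_2}u^a_{t_2},\ \int_{B_3}u^a_{t_3}\Big)$$
has a zero $a$. For this $a$, no $u^a_{t_i}$ is constant, so each $t_i<T_a$. ∎

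The next lemma is standard.

**Lemma 2.** *Let $c_n$ be simple closed curves, parametrized by arclength on $\mathbb R$, with $L(c_n)\to\ell\in(0,\infty)$ and $\int_{c_n}k^2\,ds\to0$. Then a subsequence converges in $C^1_{\rm loc}$ to a simple closed geodesic of length $\ell$.*

*Proof.* Pass to a subsequence along which $\dot c_n(0)$ converges. The $c_n$ solve the geodesic equation up to errors tending to $0$ in $L^1_{\rm loc}$. By Gronwall's inequality, they converge in $C^1_{\rm loc}$ to an $\ell$-periodic geodesic $c$. A transverse self-intersection of $c$ would persist in $c_n$. Hence, by uniqueness of geodesics, $c|_{[0,\ell]}$ covers a simple closed geodesic some number $m$ of times.

That geodesic has an annular neighbourhood $(\mathbb R/\frac{\ell}{m}\mathbb Z)\times(-1,1)$. For large $n$, the curve $c_n$ is a graph $s\mapsto(s,f(s))$ in it, with $s\in\mathbb R/\ell\mathbb Z$. The function $f(s+\ell/m)-f(s)$ has mean zero, so it vanishes somewhere. This gives a double point of $c_n$ unless $m=1$. ∎

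**Lemma 3.** *Let $\gamma^n_t$, $0\le t\le1$, be flows of simple closed curves, with sign functions $u^n_t$. Suppose that $L(\gamma^n_0)$ and $L(\gamma^n_1)$ both tend to $\ell>0$. Then some simple closed geodesic of length $\ell$ meets every closed disc $B$ for which $\int_Bu^n_0\to0$.*

*Proof.* By (1), there are $t_n\in[0,1]$ such that the curves $c_n=\gamma^n_{t_n}$ satisfy $\int_{c_n}k^2\,ds\to0$. Let $c$ be a limit geodesic given by Lemma 2. If $\int_Bu^n_0\to0$, then $\int_Bu^n_{t_n}\to0$ by (2). For large $n$, therefore, $u^n_{t_n}$ takes both signs on $B$, and $c_n$ meets $B$. Hence $c$ meets $B$. ∎

**Proof of Theorem 1.**

*Step 1: any two points lie on a simple closed geodesic of length $\ell$.*

Let $B_1,B_2$ be closed discs about the two points. For each $n\ge2$, Lemma 1 gives a flow $\gamma^n_t$ that bisects $B_1$ and $B_2$ at time $n$, and bisects $S^2$ at time $2n$. For $0\le t\le2n$ its length lies in $[\delta_0,C_0]$.

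By (1), each of the intervals $[1,n]$ and $[n+1,2n]$ contains a time at which
$$\int k^2\,ds\le \frac{C_0}{n-1}.$$
By Lemma 2, every limit point of the lengths at these times is the length of a simple closed geodesic, and so equals $\ell$. Since length is monotone in time,
$$L(\gamma^n_n)\to\ell\qquad\text{and}\qquad L(\gamma^n_{n+1})\to\ell.$$
Lemma 3, applied to $\gamma^n_{n+t}$, gives a simple closed geodesic of length $\ell$ meeting $B_1$ and $B_2$. Now shrink the discs to the two points and apply Lemma 2.

*Step 2: every unit vector $v\in T_pS^2$ is tangent to such a geodesic.*

By Step 1 there are unit speed simple closed geodesics $c_n$ of length $\ell$ with
$$c_n(0)=p,\qquad c_n(s_n)=\exp_p(v/n),\qquad |s_n|\le\ell/2.$$
Along a subsequence, $s_n\to s$, and $c_n$ converges to a simple closed geodesic $c$ of length $\ell$. Then $c(s)=c(0)$, so $s=0$. We have $\exp_p(s_n\dot c_n(0))=\exp_p(v/n)$, and $\exp_p$ is injective near $0$. Hence $\dot c_n(0)=\pm v$ for large $n$ in the subsequence. ∎

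## 4. Further consequences

Separating the times in Lemma 1 gives [MS, Theorem 1.2].

**Theorem 2.** *Suppose the simple closed geodesics of $(S^2,g)$ have at most two lengths. Then, for one such length, the simple closed geodesics of that length cover $S^2$.*

*Proof.* Let the lengths lie in $\{\ell_+,\ell_-\}$, where $\ell_+>\ell_->0$. The union $X_\pm$ of the simple closed geodesics of length $\ell_\pm$ is closed, by Lemma 2. If neither union is $S^2$, choose closed discs $B_\pm$ disjoint from $X_\pm$. Take flows bisecting $B_+$, $B_-$ and $S^2$ at times $n$, $2n$ and $3n$ respectively.

Choose times in $[1,n]$, $[n+1,2n]$ and $[2n+1,3n]$ as in Step 1. Along a subsequence, the lengths at these times tend to numbers $\mu_1\ge\mu_2\ge\mu_3$ in $\{\ell_+,\ell_-\}$. Either $\mu_1=\mu_2=\ell_+$ or $\mu_2=\mu_3=\ell_-$. By Lemma 3, $X_+$ meets $B_+$ in the first case, and $X_-$ meets $B_-$ in the second. Both are contradictions. ∎

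Finitely many closed geodesics cannot cover $S^2$. So Theorem 2 contains the theorem of Lusternik and Schnirelmann that every Riemannian 2-sphere has at least three simple closed geodesics.

**Remark.** In [MS, Theorem 3.1], the conclusion of Theorem 1 is obtained whenever the min-max values satisfy $\ell_1=\ell_3=\ell$. That hypothesis is homological by definition, but Lemma 3 applies to it as well.

In the notation of [MS], $\ell_i>0$ is the min-max value of a class $\iota_*h_i$, and $\iota_*h_1=\kappa^2\frown\iota_*h_3$. Here $\kappa$ can be taken to be the class of the double cover given by choosing a side of a curve. This cover is trivial over the open set $U_i$ of curves not bisecting the disc $B_i$. So $\kappa^2$ has a representative vanishing on $U_1\cup U_2$. Cap it with a finely subdivided, almost optimal cycle for $\iota_*h_3$. The result represents $\iota_*h_1$ by curves with
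$$L\le\ell+1/n,\qquad \Big|\int_{B_i}u\Big|<1/n\quad(i=1,2).$$
One of these curves keeps length at least $\ell$ up to time $1$. Otherwise, a continuous flow time built by a partition of unity would push the cycle below $\ell_1$. Lemma 3 now gives Step 1, and Step 2 is unchanged.

## Appendix. A direct proof of (G)

A reader willing to quote [Gr], as [MS] does, can skip this appendix. We adapt the chord–arc estimate of [AB]. For other chord–arc estimates on surfaces, see [E] and [BLZ].

Rescale so that the Gauss curvature satisfies $|K|\le1$. Let $\gamma_t$, $0\le t<T'<\infty$, be a flow of simple closed curves of length at least $L_0>0$. Fix $\rho>0$ with $2\rho<\min(1,\operatorname{inj}(g),L_0/2)$. Fix a smooth concave function $h$ with $h(l)=l$ on $[0,\rho]$ and $h$ constant on $[2\rho,\infty)$. Put
$$\lambda=\lambda_0e^{Mt},\qquad \beta=\arctan(\lambda h(l)),\qquad \varphi(l,t)=\beta/\lambda,\qquad q=\sin^2\beta,$$
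where $\lambda_0\ge1/\rho$ and $M>0$ will be chosen. Primes on $\varphi$ denote $l$-derivatives. We have $0\le\varphi\le2\rho$, $0\le\varphi'\le1$, $\varphi''\le0$, and
$$-\varphi_t=\frac M\lambda(\beta-\sin\beta\cos\beta)\ge M\varphi\,(1-\cos\beta)\ge\frac M2\,q\varphi. \tag{4}$$

For $x,y\in S^1$, let $d$ be the distance between $\gamma_t(x)$ and $\gamma_t(y)$, and let $l$ be the length of the shorter arc between them.

**Claim.** *For large $\lambda_0$ and $M$, the function $Z=d-\varphi(l,t)$ is nonnegative.*

*The initial time.* At a fixed time, Taylor expansion in normal coordinates gives
$$d=l-\frac{k(x)^2}{24}\,l^3+O(l^4),\qquad \varphi=l-\frac{\lambda^2}{3}\,l^3+O(l^5). \tag{5}$$
So at $t=0$ we have $Z\ge0$ near the diagonal once $8\lambda_0^2>\max k^2$. Increasing $\lambda_0$ decreases $\varphi$, and $\varphi<\pi/(2\lambda_0)$. Since $\gamma_0$ is simple, a large $\lambda_0$ gives $Z\ge0$ everywhere at $t=0$.

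*A negative minimum.* Suppose that $Z$ has a negative minimum on $S^1\times S^1\times[0,t_1]$ for some $t_1<T'$. At that point $t>0$ and $0<d<\varphi<\operatorname{inj}(g)$. Also, $\varphi$ is independent of $l$ near $l=L(\gamma_t)/2$. Thus $Z$ is smooth there, and $\partial_tZ\le0$.

Orient the shorter arc and the geodesic chord from $x$ to $y$. Since $\partial_xZ=\partial_yZ=0$, they make the same angle $\theta=\arccos\varphi'$ at both ends.

Move $x$ and $y$ along the curve at unit speed, choosing directions so that the two velocities have the same component along the parallel unit normal of the chord. Apply the second variation formula with a parallel normal field of length $\sin\theta$. Its boundary term equals $\partial_td$, because the endpoint accelerations are $k\nu=\partial_t\gamma$. So the second derivative of $d$ is at most $\partial_td+d\sin^2\theta$.

The second derivative of $\varphi$ is $0$ or $4\varphi''$, and that of $Z$ is nonnegative. In either case $\partial_td\ge4\varphi''-\varphi\sin^2\theta$. Using $\partial_tl=-\int_x^yk^2\,ds$ and (4), we get
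$$\partial_tZ\ \ge\ 4\varphi''+\varphi'\int_x^yk^2\,ds-\varphi\sin^2\theta+\frac M2\,q\varphi. \tag{6}$$

*Case $l\ge\rho$.* Here $\lambda h\ge\lambda\rho\ge1$, so $q\ge1/2$ and $\varphi\ge\pi/(4\lambda)$. Moreover,
$$|\varphi''|\le\frac{\max|h''|}{(\lambda\rho)^2}+\frac{2\lambda}{(\lambda\rho)^3}\le C\varphi,$$
where $C$ depends only on $h$ and $\rho$. Thus (6) gives $\partial_tZ\ge(M/4-4C-1)\varphi$.

*Case $l<\rho$.* Here $\cos\theta=\varphi'=1-q$ and $\varphi''=-2q\varphi'/l$. In particular, $\sin^2\theta\le2q\le\theta^2$.

Use geodesic polar coordinates $dr^2+G^2d\omega^2$ about $\gamma_t(x)$. Since $G_{rr}=-KG$, we have $G_r\ge1-l^2$ along the arc. Let $\alpha$ be the angle from $\partial_r$ to the tangent of the arc. With dots denoting arclength derivatives, Liouville's formula reads
$$k=\dot\alpha+G_r\dot\omega,\qquad G\dot\omega=\sin\alpha.$$
So the unsigned angle, with values in $[0,\pi]$, has derivative at most $|k|-G_r|\dot\omega|$ almost everywhere. It goes from $0$ to $\theta$. Meanwhile $\omega$ goes from the direction of the initial tangent to that of the chord, so $\int|\dot\omega|\,ds\ge\theta$. Therefore $\int_x^y|k|\,ds\ge(2-l^2)\theta$, and by Cauchy–Schwarz
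$$\int_x^yk^2\,ds\ge\frac{8q(1-l^2)}{l}.$$
The first two terms on the right of (6) thus sum to at least $-8ql\varphi'$. By concavity, this is at least $-8q\varphi$. Hence $\partial_tZ\ge(M/2-10)q\varphi$.

For $M>\max(20,16C+4)$, both cases contradict $\partial_tZ\le0$. This proves the Claim.

*Proof of (G).* Suppose there were a first time $T'<T$ at which the curve is not simple. Apply the Claim with $L_0=L(\gamma_{T'})$. By continuity, $d\ge\varphi>0$ off the diagonal at time $T'$, a contradiction.

Now suppose that $T<\infty$ and the length does not tend to $0$. The Claim with $T'=T$, together with (5), gives $k^2\le8\lambda_0^2e^{2MT}$ on $[0,T)$. This contradicts (F). ∎

## References

[A] S. Angenent, *Parabolic equations for curves on surfaces. Part I*, Ann. of Math. 132 (1990), 451–483.

[AB] B. Andrews, P. Bryan, *Curvature bound for curve shortening flow via distance comparison and a direct proof of Grayson's theorem*, J. Reine Angew. Math. 653 (2011), 179–187.

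[AMN] L. Ambrozio, F. C. Marques, A. Neves, *Rigidity theorems for the area widths of Riemannian manifolds*, arXiv:2408.14375.

[B] K. Borsuk, *Drei Sätze über die n-dimensionale euklidische Sphäre*, Fund. Math. 20 (1933), 177–190.

[BLZ] P. Bryan, M. Langford, J. J. Zhu, *Sharp distance comparison for curve shortening flow on the round sphere*, arXiv:2310.02649.

[BTZ] W. Ballmann, G. Thorbergsson, W. Ziller, *Existence of closed geodesics on positively curved manifolds*, J. Differential Geom. 18 (1983), 221–252.

[DMMS] G. De Philippis, M. Marini, M. Mazzucchelli, S. Suhr, *Closed geodesics on reversible Finsler 2-spheres*, arXiv:2002.00415.

[E] N. Edelen, *Noncollapsing of curve-shortening flow in surfaces*, Int. Math. Res. Not. (2015).

[Ga] M. Gage, *Curve shortening on surfaces*, Ann. Sci. École Norm. Sup. 23 (1990), 229–256.

[Gr] M. Grayson, *Shortening embedded curves*, Ann. of Math. 129 (1989), 71–111.

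[Gu] L. Guth, *Minimax problems related to cup powers and Steenrod squares*, Geom. Funct. Anal. 18 (2009), 1917–1987.

[H] H. Hofer, *Lusternik–Schnirelman-theory for Lagrangian intersections*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988), 465–499.

[L] L. A. Lusternik, *The topology of the calculus of variations in the large*, Transl. Math. Monographs 16, Amer. Math. Soc., 1966.

[M] G. Martins, *Topological and spectral rigidity of hypersurface Zoll manifolds*, arXiv:2609.20689.

[MS] M. Mazzucchelli, S. Suhr, *A characterization of Zoll Riemannian metrics on the 2-sphere*, Bull. Lond. Math. Soc. 50 (2018), 997–1006; arXiv:1711.11285.

[ST] A. H. Stone, J. W. Tukey, *Generalized "sandwich" theorems*, Duke Math. J. 9 (1942), 356–359.
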